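# Conservation laws and the Hamilton theory of soliton motion along large-scale background waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adiabatic motion of a narrow soliton along a large-scale background wave in Hamiltonian systems with any number of wave variables. The theory based on asymptotic integrability assumes that the integral of the wave packet dynamics can be continued to imaginary wave numbers. We prove that this continuation is exact at all soliton amplitudes if the system has one additional nondegenerate local conservation law. A counterexample shows that asymptotic integrability alone is not sufficient. The soliton's canonical momentum and Hamiltonian are then quadratures of the dispersion relation, with a weight that we find explicitly from the Poisson bracket. This weight determines the response of the soliton to external forces. The theory reproduces the known formulas for the Kaup–Boussinesq system, corrects them for the Zakharov–Ito system, and extends to other dispersion relations and to breathers.

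## I. Introduction

Since the discovery of the inverse scattering transform [1,2], the particle-like behavior of solitons has been associated with higher conservation laws. A basic problem in which this behavior appears is the motion of a narrow soliton along a smooth wave that evolves according to the hydrodynamic equations. A widely used approach goes back to the observation of Stokes [3] that a soliton tail is a linear wave with an imaginary wave number $k=i\kappa$. Continuing the equations for linear wave packets to such wave numbers gives the conjugate wave number method, which is applied to dispersive shocks [4] and to soliton–mean flow interaction [5].

Kamchatnov [6] called a system asymptotically integrable if its wave packet dynamics has an integral that is the same for all background waves. In Ref. [7] he continued this integral to $k=i\kappa$ for two families of dispersion relations with two Riemann invariants. He obtained a single expression for the soliton's Hamiltonian and a Newton equation with external potentials (see also the review [8]). Shaykin [9] recently treated breathers of the focusing nonlinear Schrödinger (NLS) equation in the same way, and wrote the NLS momentum and Hamiltonian as integrals over the spectral parameter.

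Two steps of this theory have remained assumptions. The first is the continuation itself. Its justification was singled out as an open problem in Ref. [10], and for the Serre–Green–Naghdi equations it is only approximate [11]. The second is the choice of the canonical momentum, which is made by an ansatz in Ref. [7] and by comparison with explicit solutions in Ref. [9].

In this paper we settle both points for any number of fields and without prescribing the dispersion relation. We show that one additional conservation law makes $1/\kappa$ an integrating factor of the differential form that governs the soliton's motion. This implies asymptotic integrability and the exactness of the continuation, and it fixes the momentum uniquely. No Lax pair or explicit soliton solution is used. As in Refs. [7–9], we work in the leading-order adiabatic approximation. The new results are exact identities for the functions that enter the adiabatic equations, and they hold at arbitrary amplitude.

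In Sec. II we derive a consequence of the additional conservation law for linear waves, and in Sec. III we use it to prove the main identity. Section IV gives the Hamiltonian and the Newton equation. Breathers are considered in Sec. V, and Sec. VI contains examples.

## II. Asymptotic integrability

Let $N$ wave variables $\mathbf u=(u^1,\dots,u^N)$ obey the equations

$$
\mathbf u_t+\partial_x\mathbf G[\mathbf u]=\mathbf F,\qquad 
\mathbf G=\eta\,\frac{\delta}{\delta\mathbf u}\int h(\mathbf u,\mathbf u_x,\dots)\,dx . \tag{1}
$$

Here $h$ is a smooth function of finitely many derivatives, $\eta$ is a constant invertible symmetric matrix, and $\mathbf F(x,t)$ is an external force, equal to zero unless stated otherwise. Every nondegenerate Poisson bracket of hydrodynamic type takes this form in its flat coordinates [12]. We write $\langle\mathbf a,\mathbf b\rangle=\mathbf a\cdot\eta^{-1}\mathbf b$. The linearization $\mathbf G'[\mathbf u]$ is self-adjoint with respect to $\int\langle\cdot,\cdot\rangle dx$.

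On a constant state $\bar{\mathbf u}$ the flux takes a value $\mathbf G_0(\bar{\mathbf u})$, and

$$
\mathbf G'[\bar{\mathbf u}]\,\mathbf a e^{-zx}=A(z)\,\mathbf a e^{-zx}, \tag{2}
$$

where the matrix $A(z)$ is polynomial in $z$ and $A_0=A(0)=\partial\mathbf G_0/\partial\bar{\mathbf u}$. We assume that $A_0$ has distinct real eigenvalues $v_i$ and that the hydrodynamic limit has Riemann invariants $r=(r_1,\dots,r_N)$, which is automatic for $N\le2$. With $\mathbf e_i=\partial\bar{\mathbf u}/\partial r_i$ and $\mathbf F=\sum F_i\mathbf e_i$, the background obeys

$$
r_{i,t}+v_i\,r_{i,x}=F_i . \tag{3}
$$

Since $A_0$ is symmetric with respect to $\langle\cdot,\cdot\rangle$, its eigenvectors $\mathbf e_i$ are mutually orthogonal and $g_i=\langle\mathbf e_i,\mathbf e_i\rangle\neq0$.

Let $V(\kappa,r)$ be a simple eigenvalue of $A(\kappa)$ with eigenvector $\mathbf a$, and put $\tilde\omega=\kappa V$. Then $\mathbf a e^{-\kappa x+\tilde\omega t}$ solves the linearized equations, and $\omega(k)=i\tilde\omega(-ik)$ is a branch of the dispersion relation. Asymptotic integrability [6,7] means that the equations $(v_i-\omega_k)\,\partial k/\partial r_i=\partial_i\omega$ are compatible. Their continuation to $k=i\kappa$ is

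$$
(v_i-\tilde\omega_\kappa)\,\frac{\partial\kappa}{\partial r_i}=\partial_i\tilde\omega,\qquad i=1,\dots,N, \tag{4}
$$

where $\partial_i$ is the derivative with respect to $r_i$ at fixed wave number. We say that the *Stokes law* holds if this system is compatible and a soliton conserves its integral on every unforced background.

Now let $f(\mathbf u,\mathbf u_x,\dots)$ be a conserved density of Eq. (1). A superscript $f$ will mark quantities built from $f$ in place of $h$. Conservation means that $\langle\mathbf G^f,\partial_x\mathbf G\rangle$ is a total derivative. Its variational derivative therefore vanishes:

$$
(\mathbf G^f)'[\mathbf u]\,\partial_x\mathbf G[\mathbf u]=\mathbf G'[\mathbf u]\,\partial_x\mathbf G^f[\mathbf u]. \tag{5}
$$

We expand this identity about a constant state, in the spirit of Zakharov and Schulman [13]. The first order shows that $A(z)$ and $A^f(z)$ commute. Hence $A_0^f\mathbf e_i=v_i^f\mathbf e_i$ and $A^f(\kappa)\mathbf a=V^f\mathbf a$, and the left eigenvector $\mathbf l(\kappa)$, normalized by $\mathbf l\cdot\mathbf a=1$, is also common to both matrices. We put $\tilde\omega^f=\kappa V^f$.

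In the second order we take the perturbations $\mathbf a e^{-\kappa x}$ and $\mathbf e_ie^{-\ell x}$. Let $C[\mathbf a,\mathbf b]e^{-(\kappa+\ell)x}$ be the second variation of $\mathbf G$ on the pair $\mathbf a e^{-\kappa x}$, $\mathbf b e^{-\ell x}$. The mixed terms of Eq. (5) give

$$
\begin{aligned}
&\big[(\kappa+\ell)A(\kappa+\ell)-\tilde\omega(\kappa)\big]C^f[\mathbf a,\mathbf e_i]-\ell\,C^f[\mathbf a,A(\ell)\mathbf e_i]\\
&\quad=\big[(\kappa+\ell)A^f(\kappa+\ell)-\tilde\omega^f(\kappa)\big]C[\mathbf a,\mathbf e_i]-\ell\,C[\mathbf a,A^f(\ell)\mathbf e_i].
\end{aligned}\tag{6}
$$

We multiply by $\mathbf l(\kappa+\ell)$, divide by $\ell$, and let $\ell\to0$. At $\ell=0$ the second perturbation is a shift of the background, so $\mathbf l\cdot C[\mathbf a,\mathbf e_i]=\mathbf l\cdot(\partial_iA)\mathbf a=\partial_iV$, and similarly for $f$. We obtain

$$
(v_i-V-\kappa V_\kappa)\,\partial_iV^f=(v_i^f-V^f-\kappa V^f_\kappa)\,\partial_iV. \tag{7}
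$$

This calculation is algebraic and holds for complex $\kappa$ as well.

We assume that $V_\kappa\ne0$ on a dense set, so that at fixed $r$ we may locally regard $V^f$ as a function of $V$. We call the conservation law *nondegenerate* if $\partial^2V^f/\partial V^2\neq0$ on a dense set. This condition involves only linear waves. It excludes combinations of mass, momentum and energy, for which $V^f$ is an affine function of $V$. For the Korteweg–de Vries (KdV) equation, for example, $V$ is linear in $\kappa^2$, and the next conservation law gives $V^f$ quadratic in $\kappa^2$.

## III. Soliton motion and the Stokes law

A soliton $\mathbf U(\xi)$, $\xi=x-Vt$, on a constant background satisfies

$$
\mathbf G[\mathbf U]-\mathbf G_0=V(\mathbf U-\bar{\mathbf u}). \tag{8}
$$

We consider a smooth $(N+1)$-parameter family of solitons with the following standard properties.

1. The difference $\mathbf U-\bar{\mathbf u}$ and its derivatives with respect to $\xi$ and the parameters decay exponentially at both ends, locally uniformly in the parameters.
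2. As $\xi\to+\infty$, we have $\mathbf U-\bar{\mathbf u}\sim\mathbf a e^{-\kappa\xi}$ together with its $\xi$-derivatives, where $\kappa>0$ is a smooth function of the parameters.
3. Every decaying solution of $(\mathbf G'[\mathbf U]-V)\boldsymbol\psi=0$ is a multiple of $\mathbf U_\xi$.
4. On a dense open part of the family, $V$ is a simple eigenvalue of $A(\kappa)$, and both $(\kappa,r)$ and $(p,r)$ are local coordinates, with $p$ defined in Eq. (10).

Substituting $\mathbf U$ into Eq. (5) shows that $\partial_\xi\mathbf G^f[\mathbf U]$ is a decaying solution of the equation in property 3. Hence

$$
\mathbf G^f[\mathbf U]-\mathbf G^f_0=V^f(\mathbf U-\bar{\mathbf u}). \tag{9}
$$

The limit $\xi\to+\infty$ identifies the constants in Eqs. (8) and (9) with the functions $V(\kappa,r)$ and $V^f(\kappa,r)$ of Sec. II.

We introduce the integrals

$$
\begin{gathered}
\mathbf M=\int(\mathbf U-\bar{\mathbf u})\,d\xi,\qquad 
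p=\frac12\int\langle\mathbf U-\bar{\mathbf u},\mathbf U-\bar{\mathbf u}\rangle\,d\xi,\\
H^f=\int\big[f(\mathbf U)-f(\bar{\mathbf u})-\langle\mathbf G_0^f,\mathbf U-\bar{\mathbf u}\rangle\big]d\xi,\qquad H=H^h .
\end{gathered}\tag{10}
$$

The momentum $p$ is $H^f$ for $f=\frac12\langle\mathbf u,\mathbf u\rangle$. When we vary all the parameters of the family, the boundary terms at the two ends cancel, and

$$
dH^f=\int\langle\mathbf G^f[\mathbf U]-\mathbf G_0^f,d\mathbf U\rangle\,d\xi-\langle\mathbf M,A_0^f\,d\bar{\mathbf u}\rangle . \tag{11}
$$

By Eq. (9), this can be written as

$$
dH^f=V^f\theta-\langle\mathbf M,A_0^f\,d\bar{\mathbf u}\rangle,\qquad 
\theta=dp+\langle\mathbf M,d\bar{\mathbf u}\rangle . \tag{12}
$$

The form $\theta$ is the same for all $f$, including $f=h$.

Let us recall how these quantities govern the motion. Let $\bar{\mathbf u}(x,t)$ and $\mathbf u=\bar{\mathbf u}+\mathbf y$ be two solutions of Eq. (1), with $\mathbf y$ localized. As in the relative entropy method [14], we put $R^f=\int[f(\mathbf u)-f(\bar{\mathbf u})-\langle\mathbf G^f[\bar{\mathbf u}],\mathbf y\rangle]dx$. For $\mathbf F=0$ the integral of $f(\mathbf u)-f(\bar{\mathbf u})$ is constant, and Eq. (5) gives $\partial_t\mathbf G^f[\bar{\mathbf u}]=-\mathbf G'[\bar{\mathbf u}]\partial_x\mathbf G^f[\bar{\mathbf u}]$. Integration by parts then yields the exact relation

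$$
\frac{dR^f}{dt}=-\int\big\langle\partial_x\mathbf G^f[\bar{\mathbf u}],\ \mathbf G[\mathbf u]-\mathbf G[\bar{\mathbf u}]-\mathbf G'[\bar{\mathbf u}]\mathbf y\big\rangle dx . \tag{13}
$$

For the momentum, $R^f=\frac12\int\langle\mathbf y,\mathbf y\rangle dx$, this relation holds for any $\mathbf F$, because the force drops out of the equation for $\mathbf y$.

In the adiabatic approximation the background varies on a scale $1/\varepsilon$, and $\mathbf F=O(\varepsilon)$. The difference $\mathbf y$ consists of a soliton moving with its local velocity and of shelves of height $O(\varepsilon)$ and length $O(1/\varepsilon)$. Both integrands in Eq. (13) are at least quadratic in $\mathbf y$, so the shelves do not contribute at leading order. Using Eqs. (8) and (12), we obtain the Hamilton equations for $H(p,r(x,t))$:

$$
\dot x=V=\frac{\partial H}{\partial p},\qquad 
\dot p=-\langle\mathbf M,(V-A_0)\bar{\mathbf u}_x\rangle=-\frac{\partial H}{\partial x}. \tag{14}
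$$

Along the path we have $d\bar{\mathbf u}/dt=(V-A_0)\bar{\mathbf u}_x+\mathbf F$, so the second equation becomes

$$
\theta\!\left(\frac{d}{dt}\right)=\langle\mathbf M,\mathbf F\rangle . \tag{15}
$$

Equations of this kind are well known for dark solitons [15–17] and as the soliton limit of the Whitham equations [10]. They do not require integrability, but they contain integrals over the soliton profile, and in general they have no integral of motion.

We now show what the additional conservation law implies. We work on the dense set of property 4, where $\theta,dr_1,\dots,dr_N$ form a basis of one-forms. Let $D_i$ be the vector fields defined by $\theta(D_i)=0$ and $dr_j(D_i)=\delta_{ij}$. Unforced motion is directed along $\sum(V-v_i)r_{i,x}D_i$. We expand

$$
\mu_i\equiv\langle d\mathbf M,\mathbf e_i\rangle=a_i\theta+\sum_jb_{ij}\,dr_j .
$$

Since $A_0^f\,d\bar{\mathbf u}=d\mathbf G_0^f$ is exact, the exterior derivatives of Eqs. (12) are

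$$
d\theta=\sum_i\mu_i\wedge dr_i,\qquad 
dV^f\wedge\theta=\sum_i(v_i^f-V^f)\,\mu_i\wedge dr_i . \tag{16}
$$

We put $s_i=v_i-V$ and $s_i^f=v_i^f-V^f$, and write the second relation in components, for both $h$ and $f$:

$$
\begin{aligned}
D_iV&=-s_ia_i,& s_ib_{ij}&=s_jb_{ji},\\
D_iV^f&=-s_i^fa_i,& s_i^fb_{ij}&=s_j^fb_{ji}.
\end{aligned}\tag{17}
$$

The left column is an analog of Tsarev's condition for commuting hydrodynamic flows [18].

For $i\ne j$, the right column is a homogeneous linear system for $b_{ij}$ and $b_{ji}$. Its determinant is, up to sign, $s_is_j^f-s_js_i^f$. The second derivative of this expression with respect to $V$ at fixed $r$ equals $(v_j-v_i)\,\partial^2V^f/\partial V^2$. For a nondegenerate conservation law the determinant therefore cannot vanish on an open set. Hence $b_{ij}=0$ for $i\neq j$, and

$$
d\theta=\sum_ia_i\,\theta\wedge dr_i . \tag{18}
$$

To find $a_i$, we put $c_i=D_i\kappa$ and write the left column of Eq. (17) as

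$$
\partial_iV=-(s_ia_i+c_iV_\kappa),\qquad \partial_iV^f=-(s_i^fa_i+c_iV^f_\kappa).
$$

We substitute these expressions into the identity (7) for linear waves. The terms $s_is_i^fa_i$ and $\kappa c_iV_\kappa V^f_\kappa$ cancel, and the rest factorizes:

$$
(c_i+\kappa a_i)\,(s_i^fV_\kappa-s_iV^f_\kappa)=0 . \tag{19}
$$

The second factor equals $V_\kappa\,(s_i^f-s_i\,\partial V^f/\partial V)$. The $V$-derivative of the last bracket is $-s_i\,\partial^2V^f/\partial V^2$, so this factor cannot vanish on an open set either. Consequently $a_i=-D_i\ln\kappa$, and Eq. (18) becomes $d\theta=d\ln\kappa\wedge\theta$.

Thus $d(\theta/\kappa)=0$ on a dense set and, by continuity, on the whole family. Locally there is a function $Q$ such that

$$
\boxed{\,dp+\langle\mathbf M,d\bar{\mathbf u}\rangle=\kappa\,dQ,\qquad 
dH+\langle\mathbf M,A_0\,d\bar{\mathbf u}\rangle=\tilde\omega\,dQ.\,} \tag{20}
$$

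By Eq. (15), $Q$ is conserved on every unforced background, and $D_i$ is the derivative at fixed $Q$. The relation $D_iV=s_iD_i\ln\kappa$ is equivalent to $D_i\tilde\omega=v_iD_i\kappa$, which is precisely Eq. (4). The level surfaces of $Q$ therefore solve the system (4), so it is compatible. At fixed $r$ its compatibility conditions are identities between algebraic functions of $\kappa$. They persist under continuation along the branch, and in particular they hold for real $k$.

The last steps can be reversed without any use of $f$. Suppose that the Stokes law holds. The gradients $r_{i,x}$ are arbitrary, so every $D_i$ annihilates the integral of Eq. (4). Then $\theta$ is proportional to the differential of this integral, and $\theta\wedge d\theta=0$, which gives Eq. (18). Equation (4) and the first of Eqs. (17) give $a_i=-D_i\ln\kappa$, so $\theta/\kappa$ is closed. We have proved our main result:

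*For a soliton family with properties 1–4, the Stokes law holds if and only if the form $\theta/\kappa$ is closed. If the system (1) has one nondegenerate local conservation law, then this form is closed. The corresponding branch of the dispersion relation is then asymptotically integrable, and Eqs. (20) hold at all amplitudes.*

## IV. Hamiltonian and Newton equation

Equation (20) defines $Q$ up to an additive constant, whereas an integral of Eq. (4) can be replaced by any function of itself. We fix the relation between them in the limit of small amplitude.

Let the solitons branch off the first characteristic, so that $V=v_1+\beta\kappa^2+\dots$, with $\beta\neq0$ and $\nu=\partial v_1/\partial r_1\ne0$. We assume the usual KdV limit

$$
\mathbf U-\bar{\mathbf u}=\kappa^2\left[\frac{3\beta}{\nu}\,\frac{\mathbf e_1}{\cosh^2(\kappa\xi/2)}+O(\kappa)\right], \tag{21}
$$

where the bracket is a smooth function of $(\kappa\xi,\kappa,r)$ up to $\kappa=0$ that decays exponentially in $\kappa\xi$. Then $p=O(\kappa^3)$ and $\mathbf M=(12\beta\kappa/\nu)\,\mathbf e_1+O(\kappa^2)$. The form $\theta/\kappa$ extends smoothly to $\kappa=0$, where it equals $w\,dr_1$ with

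$$
\boxed{\,w=\frac{12\,g_1\beta}{\nu}.\,} \tag{22}
$$

Since this form is closed, $w$ depends on $r_1$ alone, as do the central invariants of bihamiltonian systems [19].

We define $q$ by $dQ=w(q)\,dq$ and $q=r_1$ at $\kappa=0$. Thus $q$ is the value of $r_1$ at which the soliton would shrink to zero amplitude, and we consider solitons for which it lies in the range of $r_1$. The system (4), written for $\kappa^2$, is regular at $\kappa=0$. Therefore $\kappa(q,r)$ is its unique solution that vanishes at $r_1=q$.

Integrating Eqs. (20) along the family at fixed background, we obtain

$$
\boxed{\,p=\int_{r_1}^{q}w(\lambda)\,\kappa(\lambda,r)\,d\lambda,\qquad 
H=\int_{r_1}^{q}w(\lambda)\,\tilde\omega(\lambda,r)\,d\lambda,\,} \tag{23}
$$

where $\tilde\omega(\lambda,r)$ is evaluated at $\kappa(\lambda,r)$. Equation (20) also gives $\langle\mathbf M,\mathbf e_i\rangle=-D_ip$. The momentum, energy and excess masses of the soliton are therefore determined by the dispersion relation and the matrix $\eta$, without solving for the profile.

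If $w$ in Eq. (23) is replaced by any other nonvanishing function, the relations $H_q=Vp_q$ and $D_iH=v_iD_ip$ remain valid. The resulting Hamilton equations again give $\dot x=V$ and $\dot q=0$ on every unforced background. This freedom was noticed for the NLS equation in Ref. [9]. It means that the Hamiltonian cannot be recovered from the unforced motion alone.

The weight matters as soon as a force acts. Equations (15), (20) and (23) give

$$
\dot q=-\frac{1}{w(q)\,\kappa(q,r)}\sum_iF_i\int_{r_1}^{q}w(\lambda)\,\frac{\partial\kappa(\lambda,r)}{\partial r_i}\,d\lambda . \tag{24}
$$

Differentiating $\dot x=V(q,r)$ and using Eq. (3), we arrive at the Newton equation

$$
\ddot x=\sum_i\big[(\dot x-v_i)\,r_{i,x}+F_i\big]D_iV+V_q\,\dot q , \tag{25}
$$

with $\dot q$ from Eq. (24). It applies to every system covered by Sec. III that has the limit (21).

## V. Breathers

The identities (20) have a counterpart for localized solutions with several phases, if more conservation laws are available. Consider a smooth family of solutions $\mathbf U$ with property 1 that depend on $m$ phases $\varphi_a$ and $m$ tail exponents $\kappa_a$. These may be real or form complex conjugate pairs. We assume that each $V(\kappa_a)$ is simple and that $v_i\ne\tilde\omega_\kappa(\kappa_a)$.

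Suppose there are $2m+N$ conserved densities $f$ in involution, including the momentum and the energy, whose flows act by $\dot\varphi_a=\tilde\omega^f(\kappa_a)$. This is the usual situation in which $\mathbf U$ is a function of the exponentials $e^{\varphi_a-\kappa_ax}$. In place of nondegeneracy, we require that the square matrix with rows

$$
\big(\tilde\omega^f(\kappa_a),\ \tilde\omega^f_\kappa(\kappa_a),\ v_i^f\big),\qquad a=1,\dots,m,\quad i=1,\dots,N, \tag{26}
$$

be invertible.

The flow equations read $-\partial_x\mathbf G^f[\mathbf U]=\sum_a\tilde\omega^f(\kappa_a)\,\partial\mathbf U/\partial\varphi_a$. They can be solved for the phase derivatives, so $\partial\mathbf U/\partial\varphi_a=-\partial_x\boldsymbol\Psi_a$ with decaying $\boldsymbol\Psi_a$. Equation (11) then becomes

$$
dH^f+\langle\mathbf M,A_0^f\,d\bar{\mathbf u}\rangle=\sum_a\tilde\omega^f(\kappa_a)\,\alpha_a,\qquad 
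\alpha_a=\int\langle\boldsymbol\Psi_a,d\mathbf U\rangle\,dx . \tag{27}
$$

The quantities $H^f$ and $\mathbf M$ are conserved by all the flows. Hence they, and with them the forms $\alpha_a$, do not involve the phases.

By Eq. (7), $\partial_i\tilde\omega^f=(v_i^f-\tilde\omega^f_\kappa)\,c_{ia}$ at $\kappa=\kappa_a$, where $c_{ia}=\partial_i\tilde\omega/(v_i-\tilde\omega_\kappa)$ is independent of $f$. The exterior derivative of Eq. (27) is therefore

$$
\begin{aligned}
&\sum_a\tilde\omega^f(\kappa_a)\,d\alpha_a+\sum_a\tilde\omega^f_\kappa(\kappa_a)\Big(d\kappa_a-\sum_ic_{ia}dr_i\Big)\wedge\alpha_a\\
&\qquad+\sum_iv_i^f\,dr_i\wedge\Big(\mu_i+\sum_ac_{ia}\alpha_a\Big)=0 .
\end{aligned}
$$

The matrix (26) is invertible, so each of the $2m+N$ two-forms here vanishes. Thus $\alpha_a=dQ_a$, and $dQ_a$ is proportional to $d\kappa_a-\sum_i c_{ia}dr_i$. In other words, $Q_a$ depends only on $(\kappa_a,r)$ and is an integral of Eq. (4). At fixed background we get

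$$
dp=\sum_a\kappa_a\,dQ_a,\qquad dH=\sum_a\tilde\omega(\kappa_a)\,dQ_a . \tag{28}
$$

A breather is periodic in a frame moving with some velocity $V_b$. The period average of $\int(\mathbf G[\mathbf U]-\mathbf G_0)dx=\frac{d}{dt}\int x(\mathbf U-\bar{\mathbf u})dx$ is then $V_b\mathbf M$. In the adiabatic approximation with $\mathbf F=0$, the average of Eq. (13) gives $dH^f/dt=-\langle\mathbf M,A_0^f\,d\bar{\mathbf u}/dt\rangle$ for every $f$. By Eq. (27), each $Q_a$ is conserved.

For a conjugate pair of exponents, Eq. (28) reads $dp=2\,\mathrm{Re}(\kappa\,dQ)$ and $dH=2\,\mathrm{Re}(\tilde\omega\,dQ)$. This is the form found for the NLS breather in Ref. [9], where the conservation of the complex integral was assumed.

## VI. Examples

We begin with the system

$$
\rho_t+\Big[\rho u-\tfrac14u_{xx}-4\gamma\,(u_x^3)_x\Big]_x=0,\qquad u_t+uu_x+\rho_x=0 . \tag{29}
$$

It has $h=\frac12\rho u^2+\frac12\rho^2+\frac18u_x^2+\gamma u_x^4$ and momentum density $\frac12\langle\mathbf u,\mathbf u\rangle=\rho u$.

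For $\gamma=0$ this is the Kaup–Boussinesq system [20]. With $r_\pm=\bar u/2\pm\sqrt{\bar\rho}$ and $\Delta=r_+-r_-$, we have

$$
\kappa^2=4(r_+-q)(q-r_-),\qquad V=q+\tfrac12(r_++r_-).
$$

On the $r_+$ characteristic $g_+=\Delta$, $\beta=-1/(4\Delta)$ and $\nu=3/2$, so $w=-2$. After the substitution $q=\frac12(r_++r_-+\Delta\cos\phi)$, Eqs. (23) give

$$
p=\tfrac12\Delta^2(\phi-\sin\phi\cos\phi),\qquad H=(r_++r_-)p+\tfrac16\Delta^3\sin^3\phi . \tag{30}
$$

These are the formulas of Ref. [7], now obtained with no ansatz and no free constant.

For $\gamma>0$ the dispersion relation and the hydrodynamic limit are unchanged, so the system is still asymptotically integrable. Put $y=u-\bar u$ and $c=V-\bar u$, with $0<c<\sqrt{\bar\rho}$. The soliton of depression satisfies

$$
\rho-\bar\rho=cy-\tfrac12y^2,\qquad y_\xi^2+24\gamma y_\xi^4=y^2z^2,\qquad z^2=4\bar\rho-(y-2c)^2 .
$$

The variable $z$ runs from $0$ at the center to $\kappa=2\sqrt{\bar\rho-c^2}$ in the tails. Using it as the integration variable, we find the excess mass

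$$
M_\rho=-\int_0^\kappa\sqrt{1+24\gamma y_\xi^2}\;dz . \tag{31}
$$

In the coordinates $(c,\bar\rho,\bar u)$, none of $p$, $\mathbf M$ and $\kappa$ depends on $\bar u$. The form $\theta/\kappa=(dp+M_\rho\,d\bar u+M_u\,d\bar\rho)/\kappa$ can therefore be closed only if $M_\rho/\kappa$ is constant. For $\gamma>0$ this ratio is strictly less than $-1$ and tends to $-1$ as $\kappa\to0$. Hence *the Stokes law fails for every $\gamma>0$, although the system is asymptotically integrable.*

Next we consider the Zakharov–Ito system [21] with a force,

$$
u_t+\tfrac32uu_x-\rho_x-\tfrac14u_{xxx}=F,\qquad \rho_t+\rho u_x+\tfrac12u\rho_x=0 . \tag{32}
$$

It belongs to the second family of Ref. [7]. In the variables $(u,s)$, where $s=\sqrt\rho$, it has the form (1) with $h=\frac14u^3-us^2+\frac18u_x^2$ and $\eta=\mathrm{diag}(1,-\frac14)$. Here $\bar u=r_++r_-$, $\bar\rho=r_+r_-$, $V=q+\bar u/2$, and

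$$
\kappa^2(q)=\frac4q(r_+-q)(q-r_-),\qquad 0<r_-<q<r_+ .
$$

We find $g_+=\Delta/r_+$, $\beta=-r_+/(4\Delta)$ and $\nu=3/2$, so again $w=-2$. Equations (23) and (24) give

$$
p=2\int_q^{r_+}\kappa(\lambda)\,d\lambda,\qquad 
\dot q=\frac{2F}{\kappa(q)}\int_q^{r_+}\frac{d\lambda}{\kappa(\lambda)} . \tag{33}
$$

These formulas can be checked on the soliton itself. With $\lambda=V-u/2$, the traveling wave equations give $s=\bar s\,q/\lambda$ and $\lambda_\xi^2=(\lambda-q)^2\kappa^2(\lambda)$, where $q<\lambda\le r_+$. The definitions (10) then yield

$$
p=-2\int_q^{r_+}(\lambda-q)\,\frac{d\kappa}{d\lambda}\,d\lambda,\qquad M_u=-4\int_q^{r_+}\frac{d\lambda}{\kappa(\lambda)} .
$$

The first integral reduces to Eq. (33) after integration by parts, and the second agrees with it through $\dot q=M_uF/(w\kappa)$.

With the same angle $\phi$ as above, the Newton equation (25) becomes

$$
2\ddot x=(\dot x-\bar u)\bar u_x-\tfrac14(\Delta^2)_x+F\left[1+\frac{4\sqrt{qr_+}}{\Delta\sin\phi}\,E\!\left(\frac\phi2\,\Big|\,\frac{\Delta}{r_+}\right)\right], \tag{34}
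$$

where $E(\psi|m)=\int_0^\psi\sqrt{1-m\sin^2\chi}\,d\chi$ is the elliptic integral of the second kind.

In Ref. [7] the expressions (30) were proposed for this family too. They correspond to the weight $w=-2\sqrt q$. With the source terms $F_\pm=\pm r_\pm F/\Delta$, they give $2+\bar u\phi/(\Delta\sin\phi)$ in place of the square bracket in Eq. (34). Equivalently, they insert a factor $\sqrt{\lambda/q}>1$ into the second integral in Eq. (33). The two theories thus agree for $F=0$ and in the limit of small amplitude, but Eqs. (30) overestimate $|\dot q|$ at every finite amplitude. For $r_-<q\ll r_+$ the ratio is approximately $(\pi/4)\sqrt{r_+/q}$, which can be arbitrarily large.

Finally, we take the Boussinesq system, which lies outside both families of Ref. [7]:

$$
\rho_t+u_x=0,\qquad u_t+\big(\tfrac12\rho^2-\rho_{xx}\big)_x=0 . \tag{35}
$$

Here $h=\frac12u^2+\frac16\rho^3+\frac12\rho_x^2$, the momentum density is $\rho u$, $r_\pm=\bar u\pm\frac23\bar\rho^{3/2}$, and $V^2=\bar\rho-\kappa^2$. Equation (4) has the integral

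$$
q=\bar u+\tfrac83V^3-2V\bar\rho .
$$

From $g_+=-\beta=1/(2\sqrt{\bar\rho})$ and $\nu=1/(4\bar\rho)$ we get $w=-12$, and Eqs. (23) give

$$
p=24V\kappa^3,\qquad H=24\kappa^3\big(\bar\rho-\tfrac45\kappa^2\big). \tag{36}
$$

The exact soliton is $\rho-\bar\rho=-3\kappa^2/\cosh^2(\kappa\xi/2)$, $u-\bar u=V(\rho-\bar\rho)$. It has the same momentum and $\mathbf M=-12\kappa\,(1,V)$. Substitution into Eq. (12) gives $\theta=-12\kappa\,dq$, in agreement with Eq. (20).

## VII. Conclusion

The continuation from wave packets to solitons cannot be justified by the dispersion relation alone, as the system (29) shows. It is valid exactly when $1/\kappa$ is an integrating factor of the form $dp+\langle\mathbf M,d\bar{\mathbf u}\rangle$. One nondegenerate local conservation law is enough for this, whatever the number of fields and the order of the dispersion.

The momentum and the Hamiltonian are then given by the quadratures (23). Their weight (22) depends on the Poisson bracket, so in general they cannot be inferred from the Riemann invariants and the unforced trajectories. The formulas of Ref. [7] correspond to one particular weight. It is the right one for the Kaup–Boussinesq system, while for the Zakharov–Ito system the Newton equation must be replaced by Eq. (34).

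We have not estimated the error of the adiabatic approximation for solutions of Eq. (1); such an estimate would also require stability of the soliton. Nor do our results concern the interior of a dispersive shock wave. Extending Eq. (20) to periodic backgrounds would be a natural next step.
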